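# The exponent of collinear sets in planar graphs

Claude

*Autonomous unpublished manuscript*

**Abstract.** Let $f(n)$ be the largest integer such that every $n$-vertex planar graph has a crossing-free straight-line drawing with $f(n)$ collinear vertices. Ravsky and Verbitsky proved the upper bound $n^{\sigma+o(1)}$, where $\sigma$ is the shortness exponent of cubic polyhedral graphs. The best known lower bound was $\Omega(\sqrt n)$. We prove $f(n)=\Omega(n^\sigma)$, so the exponent of $f$ is exactly $\sigma$. We also prove $\sigma<0.9826$, improving the 1973 bound $\log_{23}22=0.9858\ldots$ of Grünbaum and Walther. Consequently
$$\Omega(n^{0.8})\le f(n)\le O(n^{0.9826}),$$
and every straight-line drawing of a planar graph can be untangled while keeping $\Omega(n^{0.4})$ vertices fixed. The previous bound was $\Omega(n^{0.25})$.

## 1. Introduction

A set $S$ of vertices of a planar graph $G$ is *collinear* if some crossing-free straight-line drawing of $G$ places $S$ on a line. Following Ravsky and Verbitsky [12], we consider three parameters.

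- $\bar v(G)$ is the largest size of a collinear set.
- $\mathit{fit}(G)$ is the largest $k$ such that, for every set of $|V(G)|$ points, some crossing-free straight-line drawing of $G$ has $k$ vertices in that set.
- $\mathit{fix}(G)$ is the largest $k$ such that every straight-line drawing of $G$ can be made crossing-free while keeping $k$ vertices fixed.

Let $f(n)$ be the minimum of $\bar v(G)$ over all $n$-vertex planar graphs.

A graph is *polyhedral* if it is planar and 3-connected. Let $c(H)$ be the circumference of $H$, that is, the length of a longest cycle. The *shortness exponent* of cubic polyhedral graphs is
$$\sigma=\liminf_{|V(H)|\to\infty}\frac{\log c(H)}{\log |V(H)|},$$
where $H$ ranges over these graphs.

### Previous results

The best previous bounds on $\sigma$ are
$$0.8\le\sigma\le\log_{23}22=0.9858\ldots,$$
due to Liu, Yu and Zhang [11] and to Grünbaum and Walther [10], respectively.

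Ravsky and Verbitsky [12] constructed triangulations with $\mathit{fit}(G)\le\bar v(G)=O(n^{\sigma+\varepsilon})$. They asked whether there are graphs with $\bar v(G)=O(\sqrt n)$.

The best general lower bounds are $f(n)=\Omega(\sqrt n)$ and $\mathit{fix}(G)=\Omega(n^{1/4})$, due to Bose et al. [2]; see also Dujmović [5]. Linear lower bounds on $\bar v$ are known for treewidth two [12], and for planar graphs of treewidth three and cubic polyhedral graphs [4]. Dujmović and Morin [7] proved $\bar v(G)=\Omega(n^{0.8}/\Delta^4)$ for maximum degree $\Delta$, and raised the problem of removing the dependence on $\Delta$.

The best upper bound for untangling is $O(n^{0.4948})$, due to Cano, Tóth and Urrutia [3]. See [8] for a survey.

### New results

**Theorem 1.** Let $G$ be a planar graph. Every set $X\subseteq V(G)$ contains a collinear set of size at least $|X|^\sigma/48000$.

**Theorem 2.** $\sigma\le 1/1.01775<0.9826$.

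**Corollary 3.**

(a) Both $f(n)$ and the minimum of $\mathit{fit}(G)$ over $n$-vertex planar graphs equal $n^{\sigma+o(1)}$. Both are $\Omega(n^{0.8})$ and $O(n^{0.9826})$.

(b) Every $n$-vertex planar graph satisfies $\mathit{fix}(G)=\Omega(n^{\sigma/2})$, and hence $\mathit{fix}(G)=\Omega(n^{0.4})$.

Thus the exponent $\sigma$ in the theorem of Ravsky and Verbitsky is best possible, and the numerical bounds improve on both sides. Theorem 1 answers their question negatively and removes $\Delta$ from the bound $\Omega(n^{0.8}/\Delta^4)$. We have not optimized the constant $48000$.

The proof of Theorem 1 has three steps. A substitution argument gives a cycle through $k^\sigma$ of any $k$ prescribed vertices of a cubic polyhedral graph (Section 3). We then show that the same exponent holds for prescribed *edges* (Section 5). Finally, we encode a constant fraction of $X$ as prescribed edges of a minor of a triangulation containing $G$ (Section 6). Theorem 2 is proved in Section 4.

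## 2. Preliminaries

### Collinear and free sets

A simple closed curve is *proper and good* for a plane graph if:

- for each closed edge, the curve contains the edge or meets it in at most one point; and
- the curve contains an interior point of some face.

A vertex set $S$ is *free* if it has an ordering $v_1,\dots,v_s$ with the following property. For all $x_1<\dots<x_s$ and all $y_1,\dots,y_s$, some crossing-free straight-line drawing places each $v_i$ at $(x_i,y_i)$.

Besides the Four Colour Theorem and the bound $\sigma\ge0.8$, we use two published results.

**Theorem A** (Da Lozzo et al. [4], Dujmović et al. [6]; see [8, Theorem 1]). For a vertex set $S$ of a planar graph $G$, the following are equivalent: $S$ lies on a proper good curve for some plane embedding of $G$; $S$ is collinear; $S$ is free.

**Theorem B** ([12, Theorem 4.1]; see [8, Lemma 1]). If $G$ has a free set of size $k$, then $\mathit{fix}(G)\ge\sqrt k$.

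### Triangulations and bonds

A *triangulation* is a simple graph on at least four vertices, embedded in the sphere so that all faces are triangles. The duals of triangulations are exactly the cubic polyhedral graphs. The *link* of a vertex is the cycle formed by the edges opposite to it in its incident faces.

A *bond* of a triangulation $T$ is a partition $(A,B)$ of $V(T)$ into two nonempty sets that both induce connected subgraphs. It *cuts* the edges between $A$ and $B$, and *splits* the faces with vertices in both sets. By planar duality, the sets of edges cut by bonds correspond exactly to the cycles of the dual $T^*$. The split faces are the vertices of the corresponding cycle.

Two triangulations can be glued along a face of each, using any bijection between the vertices of the two faces. After reflecting one of them if necessary, the result is a triangulation.

The dual operation is *substitution*. Let $K$ and $H$ be cubic polyhedral graphs, with $x\in V(K)$ and $r\in V(H)$. Replace $x$ by a copy of $H-r$, using any bijection between the edges at $x$ and the edges at $r$. The result is cubic polyhedral.

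A cycle of the resulting graph either lies inside the copy of $H-r$, or *projects* to a cycle of $K$ when the copy is contracted. If the projection contains $x$, then the part of the cycle inside the copy is a path that closes to a cycle of $H$ through $r$.

### Separating triangles

A triangle of $T$ is *separating* if it is not a face. An edge is *contractible* if it lies in no separating triangle. If $T\neq K_4$, contracting such an edge and merging the two resulting pairs of parallel edges gives a triangulation.

Cutting $T$ along all its separating triangles gives triangulations without separating triangles, which we call *pieces*. We use the standard properties of this decomposition.

- Each face of $T$ is a face of exactly one piece.
- Each separating triangle is a face of exactly two pieces, and is called a *portal* of both. Every face of a piece is a face of $T$ or a portal.
- Joining pieces that share a portal gives a tree. The pieces containing a given vertex form a subtree, and hence so do the pieces containing a given edge.

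The last property gives the following fact.

**(P)** An edge of a piece $P$ is contractible in $T$ if and only if it lies on no portal of $P$.

Some piece has at most one portal, so every triangulation has a contractible edge.

In a piece other than $K_4$, every link is a chordless cycle of length at least four. Such a piece therefore has at least six vertices and eight faces.

Let $d(P)$ be the number of portals of $P$, and let $\ell$ be the number of pieces with $d(P)=1$. In a tree with at least two nodes, $\sum_{d\ge3}(d-2)=\ell-2$. Since $d\le3(d-2)$ for $d\ge 3$, we always have
$$\sum_{P:\ d(P)\ge3}d(P)\le3\ell. \tag{1}$$

## 3. Weighted substitution

Repeated substitution is the classical way to bound shortness exponents [9, 10], and it also underlies [12]. We need a weighted version. The weight of a cycle in this section and the next is the sum of its vertex weights.

**Lemma 4.** Let $H$ be a cubic polyhedral graph, let $r\in V(H)$, and let $L,p>0$. Let $w:V(H)\to[0,L)$ satisfy $w(r)=0$. Suppose that every cycle through $r$ has weight at most $L$, and that
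$$\sum_v w(v)^p\ge L^p.$$
Then for every $N\ge2$ there is a cubic polyhedral graph with at least $N$ vertices and circumference $O(N^{1/p}\log N)$. In particular, $\sigma\le1/p$.

*Proof.* Rescale so that $L=1$. Put
$$b=\max_v w(v)<1,\qquad M=\max\Big\{1,\sum_v w(v)\Big\},\qquad \delta=N^{-1/p}.$$
Start with $K_4$, and give its vertices the *masses* $1,0,0,0$. In each round, replace every vertex $x$ of mass $m(x)>\delta$ by a copy of $H-r$. Give the copy of $v$ the mass $m(x)w(v)$.

All masses stay at most $1$. After $i$ rounds, every mass exceeding $\delta$ is at most $b^i$. The process therefore stops after $O(\log N)$ rounds.

The sum $\sum_xm(x)^p$ starts at $1$ and never decreases. At the end all masses are at most $\delta$, so there are at least $\delta^{-p}=N$ vertices.

By induction, every cycle has mass at most $M$ throughout. Indeed, a cycle inside the copy replacing $x$ has mass at most $m(x)M\le M$. Any other cycle has mass at most that of its projection, because cycles of $H$ through $r$ have weight at most $1$.

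Consequently, in each round at most $M/\delta$ vertices of any given cycle are replaced. So each round increases the circumference by at most $|V(H)|M/\delta$. The final circumference is $O(\delta^{-1}\log N)$. ∎

**Lemma 5.** For any $k$ faces of a triangulation $T$, some bond splits at least $k^\sigma$ of them.

*Proof.* We may assume $k\ge2$. Mark the corresponding vertices of $T^*$, and let $L$ be the largest number of marked vertices on a cycle. Then $L\ge2$, since $T^*$ is 2-connected.

Replace one vertex of $T^*$ by a triangle. If that vertex was marked, pass the mark to one vertex of the triangle. Let $r$ be an unmarked vertex of the triangle. Every cycle still contains at most $L$ marked vertices.

Apply Lemma 4 with weight $1$ on the marked vertices, weight $0$ elsewhere, and $p=\log k/\log L$. It gives $\sigma\le\log L/\log k$, that is, $L\ge k^\sigma$. ∎

The next lemma is the upper bound of Ravsky and Verbitsky. We include a proof to have it for every $n$.

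**Lemma 6.** For every $\alpha>\sigma$, we have $f(n)=O(n^\alpha)$.

*Proof.* We first show that $\bar v(T)\le c(T^*)$ for every triangulation $T$ (compare [7, 12]). Take a crossing-free straight-line drawing with $s\ge1$ vertices on a line. At most $s-1$ edges join two of these vertices, and all degrees are at least three. So at least $2s+1$ edges have an end among them.

Move each of the $s$ vertices slightly to a random side of the line, independently. The drawing stays crossing-free, and each of these edges now crosses the line with probability $1/2$. Hence, in some outcome, the line crosses at least $s$ edges and contains no vertex. The line meets each inner face in at most one segment and meets the outer face in two rays. It therefore traces a cycle of $T^*$ of length at least $s$.

Now choose a cubic polyhedral graph $H$ with
$$\frac1p:=\frac{\log c(H)}{\log(|V(H)|-1)}<\alpha.$$
Apply Lemma 4 with any root $r$, weight $1$ on all other vertices, $L=c(H)$ and $N=2n$. The dual of the resulting graph is a triangulation with more than $n$ vertices in which every bond cuts $O(n^\alpha)$ edges.

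For $n\ge4$, contract contractible edges until exactly $n$ vertices remain. A bond of a contracted graph lifts to a bond cutting at least as many edges. So the final triangulation $T$ satisfies $\bar v(T)\le c(T^*)=O(n^\alpha)$. ∎

## 4. Proof of Theorem 2

The Barnette–Bosák–Lederberg graph places two Tutte fragments [13] in a pentagonal prism. We place thirteen in a heptagonal prism and assign weights. The next two lemmas are versions of classical facts.

The *$k$-prism* consists of two cycles $x_0\dots x_{k-1}$ and $y_0\dots y_{k-1}$, together with the *spokes* $x_iy_i$. The spokes form an edge cut, so every cycle uses an even number of them.

**Lemma 7.** If $k$ is odd, every Hamiltonian cycle of the $k$-prism uses exactly two spokes, and they are consecutive.

*Proof.* Let $c_i$ be the number of edges among $x_ix_{i+1},y_iy_{i+1}$ that the cycle uses. Let $s_i\in\{0,1\}$ indicate whether it uses $x_iy_i$. Counting degrees at $x_i$ and $y_i$ gives
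$$c_{i-1}+c_i+2s_i=4.$$
Hence all $c_i$ have the same parity. If they all equal $1$, then all $k$ spokes are used, which is impossible since $k$ is odd.

So every $c_i$ is $0$ or $2$. Since the cycle is connected and spanning, exactly one $c_i$ is zero. The equation then gives $s_j=1$ exactly for $j\in\{i,i+1\}$. ∎

Let $\Theta$ be the 16-vertex graph consisting of:

- a 9-cycle $u_0u_1\dots u_8$;
- a 6-cycle $h_1h_2h_4h_5h_7h_8$;
- the six edges $h_iu_i$;
- a vertex $z$ adjacent to $u_0,u_3,u_6$.

It arises from the 6-prism by subdividing three edges of one hexagon and joining the three new vertices to $z$. It is cubic polyhedral, and $\Theta-h_1$ is the Tutte fragment. We *mark* the nine vertices
$$z,\ u_0,\ u_2,\ u_4,\ u_5,\ u_7,\ h_4,\ h_5,\ h_8.$$

**Lemma 8.** A cycle of $\Theta$ that contains $h_1$ and avoids the edge $h_1h_8$ contains at most eight marked vertices.

*Proof.* Suppose such a cycle $C$ contains all nine. Then it contains the paths $u_1h_1h_2$ and $u_8h_8h_7$.

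Since $C$ is not the 4-cycle $h_1u_1u_2h_2$, it uses $u_2u_3$ and exactly one of $u_2u_1,u_2h_2$. So it traverses $Q=\{h_1,u_1,u_2,h_2\}$ in a single path. Symmetrically, it uses $u_7u_6$ and traverses $Q'=\{h_8,u_8,u_7,h_7\}$ in a single path.

Delete $h_1h_8$ and contract $Q$ and $Q'$. The result is a 5-prism with pentagons $u_0Qh_4h_5Q'$ and $zu_3u_4u_5u_6$. Its spokes, in cyclic order, are
$$u_0z,\quad Qu_3,\quad h_4u_4,\quad h_5u_5,\quad Q'u_6.$$
The cycle $C$ becomes a Hamiltonian cycle using the non-consecutive spokes $Qu_3$ and $Q'u_6$. This contradicts Lemma 7. ∎

*Proof of Theorem 2.* Take the 7-prism, and let $r=x_0$. Put $\mu(x_0)=0$, $\mu(y_0)=2$, and $\mu(v)=1$ for the other twelve vertices. The values of $\mu$ sum to $14$, and they sum to $2$ over the ends of each spoke.

Replace every vertex $v\ne r$ by a copy of $\Theta-h_1$, so that the spoke at $v$ plays the role of $h_1h_8$. Give the nine marked vertices of this copy weight $\mu(v)$. Give all remaining vertices weight $0$. The resulting cubic polyhedral graph $H$ has $108$ vertices of weight $1$ and nine of weight $2$.

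Let $C$ be a cycle of $H$ through $r$. Let $C'$ be its projection to the prism, and let $s$ be the number of spokes in $C'$. For $v\in V(C')$, the cycle $C$ collects weight at most $9\mu(v)$ from the copy at $v$. By Lemma 8, it collects at most $8\mu(v)$ if $C'$ avoids the spoke at $v$. Thus
$$w(C)\le 8\sum_{v\in V(C')}\mu(v)+2s.$$

If $C'$ is Hamiltonian, then $s=2$ by Lemma 7, and $w(C)\le8\cdot14+4=116$.

Otherwise $C'$ misses a vertex other than $r$. Also $s\le6$, since $s$ is even. Hence $w(C)\le8\cdot13+12=116$.

For $p=1.01775$ we have
$$\sum_v w(v)^p=108+9\cdot2^p=126.222\ldots>126.212\ldots=116^p.$$
Lemma 4 with $L=116$ gives $\sigma\le1/p<0.9826$. ∎

## 5. Heavy bonds

A *weighted triangulation* is a pair $(T,w)$, where $T$ is a triangulation and $w:E(T)\to\mathbb Z_{\ge0}$. The weight of a bond is the total weight of the edges it cuts. Let $\beta(T,w)$ be the largest weight of a bond.

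**Theorem 9.** If $(T,w)$ has total weight $W$, then $\beta(T,w)\ge W^\sigma/2000$.

In the dual, this gives a cycle through $\Omega(k^\sigma)$ of any $k$ prescribed edges of a cubic polyhedral graph. Edge-weighted bounds with exponent $0.753$ appear in the work of Bilinski, Jackson, Ma and Yu [1].

Call $(T,w)$ *reduced* if no weighted triangulation $(T',w')$ with fewer vertices has the same total weight and satisfies $\beta(T',w')\le\beta(T,w)$.

**Lemma 10.** Let $(T,w)$ be reduced, with $T\ne K_4$. Then:

(i) every contractible edge has positive weight;

(ii) no piece isomorphic to $K_4$ has exactly two portals.

*Proof.* (i) Suppose a contractible edge has weight zero. Contract it, adding the weights of edges that merge. The total weight is unchanged, and every bond lifts to a bond of $T$ of the same weight. This contradicts the assumption that $(T,w)$ is reduced.

(ii) Suppose a piece has vertex set $\{u,v,x,y\}$ and exactly the two portals $uvx$ and $uvy$. Let $T_1$ consist of the triangle $uvx$ and everything on its side away from $y$. Let $T_2$ consist of $uvy$ and everything on its side away from $x$. Then $T_1$ and $T_2$ are triangulations that intersect exactly in the edge $uv$, and $T$ is $T_1\cup T_2$ together with the edge $xy$.

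Take disjoint copies of $T_1$ and $T_2$. They inherit their weights from $T$, except that $uv$ gets weight $w(xy)$ in $T_2$. Glue them along the faces $uvx$ and $uvy$ **with $u$ and $v$ interchanged**. That is, identify the vertices $u,v,x$ of $T_1$ with the vertices $v,u,y$ of $T_2$, respectively. Add the weights of identified edges. The resulting weighted triangulation $(T',w')$ has one vertex fewer than $T$ and the same total weight.

Let $(A,B)$ be a bond of $T'$, and let $A_i,B_i$ be the corresponding subsets of $V(T_i)$. The gluing is along a clique, so each of these four sets is empty or connected in its $T_i$. We construct a bond of $T$. Up to exchanging $A$ with $B$, and $u$ with $v$, there are three cases.

1. *The glued triangle lies in $A$.* Since $B$ is connected, one of $B_1,B_2$ is empty. Take $(A_1\cup A_2,\ B_1\cup B_2)$. The first set is connected through $u$.

2. *$u,v\in A_1$ and $x\in B_1$.* Then $u,v\in A_2$ and $y\in B_2$. Take $(A_1\cup A_2,\ B_1\cup B_2)$. The first set is connected through $u$, and the second through the edge $xy$.

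3. *$u,x\in A_1$ and $v\in B_1$.* Then $v,y\in A_2$ and $u\in B_2$. Take $(A_1\cup B_2,\ B_1\cup A_2)$. The first set is connected through $u$, and the second through $v$.

In each case, the new bond cuts the same edges of each $T_i$ as $(A,B)$ does. It cuts $xy$ exactly when it cuts $uv$. So the two bonds have equal weight. Hence $\beta(T',w')\le\beta(T,w)$, a contradiction. ∎

**Lemma 11.** If $(T,w)$ is reduced, has positive total weight, and has $m$ edges, then $\beta(T,w)\ge\frac12(m/10)^\sigma$.

*Proof.* If $T=K_4$, then $\beta(T,w)\ge1$, which suffices. Assume $T\ne K_4$.

Call a face of $T$ *good* if at least two of its edges are contractible. Let $g$ be the number of good faces. For a piece $P$, let $\phi(P)$ be its number of faces, and let $g(P)$ be the number of these that are good faces of $T$.

By (P), a face of $P$ that is neither a portal nor good has at least two edges on portals of $P$. There are at most $3d(P)$ such edges, and each lies on at most one non-portal face of $P$. So there are at most $\frac32d(P)$ such faces, and
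$$\phi(P)\le g(P)+\tfrac52d(P). \tag{2}$$

If $d(P)=1$, then $\phi(P)\ge4$. If $d(P)=2$, then $\phi(P)\ge8$ by Lemma 10(ii). So whenever $d(P)\le2$ we have $\frac52d(P)\le\frac58\phi(P)$, and (2) gives $\phi(P)\le\frac83g(P)$.

Inequality (2) also shows that $g(P)\ge2$ when $d(P)=1$. Thus $\ell\le g/2$. Summing over all pieces and using (1), we get
$$\frac{2m}3\le\sum_P\phi(P)\le\frac83g+\frac52\cdot3\ell\le\frac{77}{12}g.$$
Hence $g\ge m/10$.

By Lemma 5, some bond splits at least $g^\sigma$ good faces. It cuts two of the three edges of each such face. At least one of these two is contractible, and so has positive weight by Lemma 10(i). Each edge lies on two faces, so the bond has weight at least $g^\sigma/2$. ∎

*Proof of Theorem 9.* We use induction on $W$, over all weighted triangulations. The case $W=0$ is trivial. Let $W\ge1$. We may assume that $(T,w)$ is reduced, since passing to a reduced pair preserves $W$ and does not increase $\beta$. Let $m=|E(T)|$.

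If $m\ge W/100$, then Lemma 11 gives
$$\beta(T,w)\ge\tfrac12(W/1000)^\sigma\ge W^\sigma/2000.$$

Otherwise put $w'(e)=\lfloor w(e)/2\rfloor$. The total weight $W'$ of $w'$ satisfies
$$W>W'\ge(W-m)/2>0.495\,W.$$
By induction,
$$\beta(T,w)\ge2\beta(T,w')\ge2\cdot0.495^\sigma\cdot\frac{W^\sigma}{2000}\ge\frac{W^\sigma}{2000}.$$
The last step uses $\sigma<0.983$, from Theorem 2, and $0.495^{0.983}>1/2$. ∎

## 6. Proof of Theorem 1

The following lemma uses the rerouting argument that Dujmović and Morin [7] apply to "caressed" faces.

**Lemma 12.** Let $G$ be a triangulation whose vertex set is partitioned into $A$, $B$ and $S$. Suppose that $A$ and $B$ are nonempty and connected, $S$ is independent, and every vertex of $S$ has neighbours in both $A$ and $B$. Then $S$ is collinear.

*Proof.* The pair $(A\cup S,B)$ is a bond. Its dual cycle gives a simple closed curve $\gamma$ that crosses each cut edge once and meets no other edge.

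Let $s\in S$. All its neighbours lie in $A\cup B$, and those in $B$ are consecutive around $s$. Otherwise there would be neighbours $a,b,a',b'$ in this cyclic order, with $a,a'\in A$ and $b,b'\in B$. A path from $a$ to $a'$ in $A$, closed through $s$, would then separate $b$ from $b'$, although $B$ is connected.

Let $b_1,\dots,b_k$ be the neighbours of $s$ in $B$, in order. Let $a,a'\in A$ be the neighbours just before and just after them; possibly $a=a'$. The curve $\gamma$ crosses
$$ab_1,\ sb_1,\ \dots,\ sb_k,\ b_ka'$$
consecutively, and does not otherwise enter the faces at $s$. Replace its part between the first and last of these crossings by an arc through the face $sab_1$, the vertex $s$, and the face $sb_ka'$.

No face contains two vertices of $S$, so these changes do not interfere with each other. The resulting simple closed curve contains $S$ and meets every closed edge at most once. It is therefore proper and good, and Theorem A applies. ∎

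The next lemma lowers the degrees of many prescribed vertices at once.

**Lemma 13.** Let $I$ be an independent set of a triangulation $G$, with $|I|\ge2$. By contracting edges with no end in $I$, one can obtain a triangulation $T$ in which at least $|I|/6$ vertices of $I$ have degree at most four.

*Proof.* Contract contractible edges with no end in $I$ for as long as possible. The set $I$ stays independent, so we never reach $K_4$. Let $T$ be the final triangulation, and let $J$ be the set of vertices of $I$ with degree at most four in $T$. By (P):

**(∗)** Every edge of a piece $P$ has an end in $I$ or lies on a portal of $P$.

In particular, if $u\in I\cap V(P)$, then every edge of the link of $u$ in $P$ lies on a portal of $P$.

*Claim 1. If a piece $P$ meets $I$ and $d(P)\le2$, then $P=K_4$.*

Otherwise the link of a vertex of $I$ in $P$ is a chordless cycle of length at least four. No triangle contains two of its edges, so $d(P)\ge4$.

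*Claim 2. $\ell\le|J|$.*

Let $P$ have exactly one portal, and let $v$ be a vertex of $P$ not on it. By (∗), every edge at $v$ has an end in $I$. Two consecutive neighbours of $v$ cannot both lie in $I$, so $v\in I$. By Claim 1, $P=K_4$. The vertex $v$ lies in no other piece, so it has degree three in $T$. Different pieces give different vertices $v$.

*Claim 3. Every $u\in I\setminus J$ lies in a piece with at least three portals.*

Suppose not. By Claim 1, all pieces containing $u$ are copies of $K_4$. They form a subtree. If this subtree had at most two nodes, then $u$ would have degree at most four. So some piece $\{u,a,b,c\}$ has two portals containing $u$, say $uab$ and $uac$. By (∗), the edge $bc$ lies on a third portal, a contradiction.

*Claim 4. A piece $P$ with $d(P)\ge3$ contains at most $\frac32d(P)$ vertices of $I$.*

A copy of $K_4$ contains at most one. In any other piece, each vertex of $I$ has at least four link edges, all among the at most $3d(P)$ edges on portals. Each edge lies in the links of exactly two vertices of $P$. So $4|I\cap V(P)|\le6d(P)$.

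Claims 2–4 and (1) give
$$|I\setminus J|\le\frac32\sum_{P:\ d(P)\ge3}d(P)\le\frac92\ell\le\frac92|J|.$$
Hence $|J|\ge|I|/6$. ∎

*Proof of Theorem 1.* A single vertex is collinear, so we may assume $|X|>48000$. Deleting edges preserves collinear sets, so we may add edges and assume that $G$ is a triangulation.

By the Four Colour Theorem, $X$ contains an independent set $I$ with $|I|\ge|X|/4$. Lemma 13 gives a contraction $T$ of $G$ and an independent set $J\subseteq I$ with $|J|\ge|X|/24$. Every vertex of $J$ has degree three or four in $T$.

The graph $T-J$ has at least four vertices. Otherwise three vertices of $J$ and their neighbours would form a $K_{3,3}$.

Remove the vertices $u\in J$ one at a time, and assign to each an edge $e_u$ as follows.

- If $u$ has degree three, delete it and let $e_u$ be any edge of its link.
- If $u$ has degree four, some pair of opposite vertices of its link is non-adjacent, since there is no $K_5$. Delete $u$ and join this pair by a new edge $e_u$.

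Each step gives a triangulation. Since $J$ is independent, the neighbourhoods of the remaining vertices of $J$ do not change. So $e_u$ joins two neighbours of $u$ in $T$, and it is never deleted later.

Let $T'$ be the final triangulation, on the vertex set $V(T)\setminus J$. Give its edges the weights
$$w(e)=|\{u\in J:e_u=e\}|.$$
The total weight is $|J|$. By Theorem 9, $T'$ has a bond $(A',B')$ for which the set
$$S=\{u\in J: e_u\text{ is cut by }(A',B')\}$$
satisfies
$$|S|\ge|J|^\sigma/2000\ge|X|^\sigma/48000.$$

Add each $u\in J\setminus S$ to the side containing both ends of $e_u$. The two enlarged sides are connected in $T$. Indeed, each added vertex is adjacent to its side, and an uncut edge of $T'$ that is missing from $T$ is some $e_u$, which can be replaced by the two-edge path through $u$. Every $u\in S$ has a neighbour on each side, namely the two ends of $e_u$.

Finally, undo the contractions from $G$ to $T$. Every vertex of $T$ expands to a connected set, and the vertices of $S\subseteq I$ remain single vertices. We obtain a partition $A,B,S$ of $V(G)$ satisfying the hypotheses of Lemma 12. Hence $S\subseteq X$ is collinear. ∎

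*Proof of Corollary 3.* Theorem 1 with $X=V(G)$ and Lemma 6 give
$$n^\sigma/48000\le f(n)\le n^{\sigma+o(1)}.$$
Choosing the prescribed points on a line shows that $\mathit{fit}(G)\le\bar v(G)$. Conversely, a largest collinear set is free by Theorem A. After a rotation of coordinates, it can therefore be placed on any $\bar v(G)$ points. So $\mathit{fit}(G)=\bar v(G)$.

The numerical bounds in (a) follow from $\sigma\ge0.8$ and Theorem 2. Part (b) follows from Theorem 1 and Theorems A and B. ∎

## 7. What remains open

Determining the exponent of $f(n)$ is now the same problem as determining $\sigma$, which lies in $[0.8,\,0.9826)$. Our comparison is between worst cases: we do not prove that $\bar v(T)=\Omega(c(T^*))$ for every individual triangulation $T$. The exponent for untangling also remains open. It now lies between $0.4$ and $0.4948$.
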